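\documentclass[twoside,12pt]{article}
\usepackage{amssymb,amsmath}

\newenvironment{proof}{\begin{trivlist}\item[]{\it
Proof.}}{\hfill$\square$\end{trivlist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\hw}{hw}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\def\RG{{\mathrm R}\Gamma}
\def\ot{\otimes}
\def\lot{\otimes^{\mathrm L}}
\def\sse{\subseteq}
\def\cd{{\cal D}}
\def\ce{{\cal E}}
\def\fa{{\mathfrak a}}
\def\fg{{\mathfrak g}}
\def\ft{{\mathfrak t}}
\def\sgn{{\mathrm{sgn}}}
\def\eps{\varepsilon}
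\def\tr#1{\langle #1\rangle}

\begin{document}
\title{Cohen--Macaulay invariants of reductive groups\\
in Artin--Schelter regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a linearly reductive group $G$ act on a noetherian Artin--Schelter
regular algebra $A$. A complex is constructed which computes the local
cohomology of $A^G$, and it is deduced that $A^G$ always has a balanced
dualizing complex. A Hochster--Roberts Theorem (the Cohen--Macaulay property
of $A^G$) is proved whenever the identity component of $G$ is a torus; this
covers all linearly reductive groups in positive characteristic. In
characteristic zero it is proved for every reductive group, provided that the
sum of the positive roots is an interior point of the weight polytope of
$\Tor^A(k,k)$. For a simple group this excludes only finitely many
possibilities for the module $A_1/A_1^G$, and outside these $A^G$ is
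Gorenstein. No polynomial identity, Auslander condition or commutative
degeneration is assumed.
\end{abstract}

\medskip
\noindent 2020 Mathematics Subject Classification. 16W22, 16E65, 16S38,
13A50, 14L24

\noindent Keywords: invariant, coinvariant, linearly reductive group,
Artin--Schelter regular algebra, Hochster--Roberts theorem, local cohomology,
dualizing complex

\bigskip

Suppose that a linearly reductive algebraic group $G$, over an algebraically
closed field $k$, acts on a connected graded $k$-algebra $A$. In other words,
the cosemisimple Hopf algebra ${\cal O}(G)$ coacts on $A$, with coinvariants
$A^G$. If $A$ is a polynomial ring, then there are two basic theorems about
$A^G$. It is finitely generated, by Hilbert's theorem, and it is
Cohen--Macaulay, by the theorem of Hochster and Roberts, \cite{hr}, which
Hochster, \cite{ho}, had proved earlier for tori. The first of these does not
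need commutativity: Domokos and Lenagan, \cite{dl}, prove it for every
noetherian connected graded algebra, and indeed for weakly multiplicative
coactions of any cosemisimple Hopf algebra. For the second, the natural
substitute for a polynomial ring is a noetherian Artin--Schelter regular
algebra, and much less has been known. Finite groups and finite dimensional
semisimple Hopf algebras are treated in \cite{jz, kkz}, where it is essential
that $A$ is a finite module over its invariants. Particular rings of torus
invariants occur among the twisted semigroup algebras of \cite{rz} and the
twisted Segre products of \cite{hu}. Recently St-Pierre, \cite{sp}, considered
arbitrary $G$ acting on a flat family of algebras in which one fibre is a
polynomial ring, and deduced from the commutative theorem that the invariants
of a very general fibre are Cohen--Macaulay.

Here we allow $A$ to be any noetherian Artin--Schelter regular algebra. We
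show that $A^G$ always has a balanced dualizing complex, so that Serre's
finiteness theorem and local duality hold for it. We show that $A^G$ is
Cohen--Macaulay if the identity component of $G$ is a torus. Thus the
Hochster--Roberts theorem holds without any restriction in positive
characteristic. For a reductive group in characteristic zero we prove that
$A^G$ is Cohen--Macaulay, of depth $\mathrm{gldim}\,A-\dim G$, provided that
the sum $2\rho$ of the positive roots lies in the interior of the convex hull
of the weights of $\Tor^A(k,k)$. If $G$ is simple, then the proviso holds as
soon as $A_1/A_1^G$ avoids a finite list of $G$-modules, which does not depend
on $A$, and $A^G$ is then Gorenstein. These results are Theorem~\ref{main} and
Corollary~\ref{simple}. The small actions in characteristic zero which violate
the proviso are left open.

The usual proofs of the Hochster--Roberts theorem depend on the Frobenius map
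or on resolution of singularities, and neither is available to us. Our model
is instead the work of Stanley, \cite{st}, and Van den Bergh, \cite{vdb1}, on
modules of covariants over polynomial rings. The condition on $2\rho$ comes
from there, as does the idea of assembling local cohomology along the null cone
from a cell complex in the space of one parameter subgroups. The building
blocks of that theory are Koszul complexes of coordinate subspaces, whereas a
general regular algebra has no coordinates. In Section~\ref{verma} we define
substitutes for them by a universal property, and prove that they are finite
complexes. Everything else rests on this fact. Sections~\ref{forms},
\ref{hm} and \ref{formula} replace the geometry of the null cone by arguments
with weights, and the last section draws the conclusions.

\section{Invariants and local cohomology}\label{prelim}

We begin by fixing terminology. Noetherian means left and right noetherian,
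modules are graded left modules unless otherwise stated, and group actions are
rational and preserve degrees.

Let $R=k\oplus R_1\oplus R_2\oplus\cdots$ be a noetherian connected graded
algebra. The {\em local cohomology} of a module $M$ is
$H^i_{R_+}(M):=\varinjlim_n\Ext^i_R(R/R_{\geq n},M)$, and $\RG_{R_+}$ denotes
the corresponding derived functor. We call $M$ {\em torsion} if
$M=H^0_{R_+}(M)$. We omit the prefix `Artin--Schelter' from the following
terms.

\begin{definition}
The algebra $R$ is {\em Cohen--Macaulay} of depth $n$ if $H^i_{R_+}(R)=0$ for
$i\neq n$, on both sides. It is {\em Gorenstein} of dimension $n$ if, on both
sides, it has injective dimension $n$ and $\Ext^*_R(k,R)$ is one dimensional
and concentrated in cohomological degree $n$. It is {\em regular} if it is
Gorenstein and has finite global dimension.
\end{definition}

Recall that $R$ satisfies {\em condition $\chi$} if $\Ext^i_R(k,M)$ is finite
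dimensional for all $i$ and all finitely generated $M$; equivalently, each
$H^i_{R_+}(M)$ vanishes in large degrees, \cite[Section 3]{az}. By
\cite[Theorem 6.3]{vdb2}, $R$ has a {\em balanced dualizing complex} if and
only if, on both sides, $\chi$ holds and local cohomology has finite
cohomological dimension. This complex $D$ is then the graded dual of
$\RG_{R_+}(R)$. On both sides it has finite injective dimension and satisfies
$\RHom_R(k,D)\cong k$.

A noetherian regular algebra $A$ of dimension $d$ satisfies $\chi$, and so do
its graded factor algebras. It is Cohen--Macaulay of depth $d$, and the graded
dual of $H^d_{A_+}(A)$ is the free right module generated by
$\Ext^d_A(k,A)^*$. See \cite[Theorems 8.1 and 8.3]{az}.

\begin{lemma}\label{recognise}
Let $X\to Y$ be a morphism of complexes of $R$-modules with bounded
cohomology, and let $Q$ be its cone. If the cohomology of $X$ is torsion and
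$\RHom_R(k,Q)=0$, then $X\cong\RG_{R_+}(Y)$.
\end{lemma}

\begin{proof}
A torsion module has a resolution by torsion injective modules, so
$\RG_{R_+}(X)\cong X$. Also $\RHom_R(R/R_{\geq n},Q)=0$ for all $n$, so
$\RG_{R_+}(Q)=0$.
\end{proof}

We need Hilbert's argument in the following form, cf.\ \cite[Section 3]{dl}.

\begin{lemma}\label{hilbert}
Let a linearly reductive group $G$ act on a noetherian algebra $A$. Then $A^G$
is noetherian, and each isotypic component of $A$ is finitely generated as a
left and as a right $A^G$-module.
\end{lemma}

\begin{proof}
Let $V$ be a finite dimensional $G$-module. If $M$ is an $A^G$-submodule of
$(V\ot A)^G$, then $(AM)^G=M$, by the Reynolds operator. Thus the lattice of
such submodules embeds in the lattice of submodules of the noetherian
$A$-module $V\ot A$.
\end{proof}

\section{Verma complexes are perfect}\label{verma}

From now on $A$ is a noetherian regular algebra of dimension $d$. In this
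section and the next there is no group. We assume only that $A$ is graded by a
lattice $\Lambda$, and that its connected grading is obtained from a
homomorphism $\deg:\Lambda\to{\mathbb Z}$. Elements of $\Lambda$ are called
{\em weights}, and a {\em form} is a homomorphism $\Lambda\to{\mathbb R}$. The
word `degree' on its own always refers to $\deg$.

We work in the derived category of $\Lambda$-graded modules. The
{\em translate} $X\tr v$ is the complex $X$ with its weights increased by $v$,
and $X[i]$ is the cohomological {\em shift}. We write $\Hom$ for morphisms in
this category, while $\RHom_A$ is the $\Lambda$-graded complex which includes
morphisms of all weights. Set
\[
\supp X:=\{v\in\Lambda\mid H^*(X)_v\neq0\},\qquad
\gen X:=\supp(k\lot_AX).
\]
The set $\ce:=\gen k$ of weights of $\Tor^A(k,k)$ is finite and contains $0$.
It is the same for left and right modules, and all that follows has a right
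handed version.

A complex is {\em left bounded} if it vanishes in all sufficiently negative
degrees. Such a complex $X$ has a minimal free resolution. Filtering this by
the degrees of the generators gives layers which are direct sums of shifts of
the modules $A\tr v$, with $v\in\gen X$. Hence
\begin{equation}\label{eq:supp}
\supp(Z\lot_AX)\sse(\supp Z+\gen X)\cap(\gen Z+\supp X)
\end{equation}
for a left bounded complex $Z$ of right modules, and $\Hom(X,Y)=0$ whenever
$\gen X\cap\supp Y=\emptyset$. A complex is {\em perfect} if it is isomorphic
to a bounded complex of finitely generated free modules. As $A$ is noetherian
of finite global dimension, this just means that its total cohomology is
finitely generated.

A complex is {\em built from} a set $\cal S$ of perfect complexes if it lies
in the smallest triangulated subcategory which contains $\cal S$ and is closed
under direct sums. We use two facts from \cite[Sections 1 and 2]{ne}. First,
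every $X$ has an {\em $\cal S$-approximation}, unique up to isomorphism: this
is a morphism $X'\to X$ such that $X'$ is built from $\cal S$ and the cone
receives no non-zero morphism from a shift of a member of $\cal S$. Secondly,
a morphism from a perfect complex to a complex built from $\cal S$ factors
through the thick subcategory generated by $\cal S$.

The hyperplanes $f(e)=f(e')$, for distinct $e,e'\in\ce$, cut the space of forms
into finitely many relatively open cones, which we call {\em sectors}. The open
sectors are the {\em chambers}, and their elements are {\em generic}. A form is
{\em positive} if it is positive on $\supp A\setminus\{0\}$; every form close
to $\deg$ is positive. Denote by $\cd_f$ the thick subcategory of perfect
complexes on whose support the form $f$ is bounded below.

\begin{lemma}\label{cone}
Let $C$ be a chamber, and let $a$ be the point of $\ce$ at which the forms in
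$C$ take their minimum. Let $f\in\overline C$ and $X\in\cd_f$. Suppose that
either $f\in C$, or $f$ takes each value only finitely often on $\supp X$.
Then
\[
\supp X\sse\gen X-a+\sum_{e\in\ce}{\mathbb N}(e-a).
\]
\end{lemma}

\begin{proof}
Compute $k\lot_AX$ from the minimal resolution of $k$. In weight $v+a$ we get a
finite filtration whose layers are sums of shifts of the complexes
$X_{v+a-e}$, with $e\in\ce$, and $e=a$ occurs in exactly one layer. So if
$v\in\supp X$ and $v+a\notin\gen X$, then $v-(e-a)\in\supp X$ for some
$e\neq a$. It suffices to see that this step cannot be repeated for ever. At
each step $f$ either drops by at least a fixed amount, which can happen only
finitely often, or is unchanged. The latter is impossible if $f\in C$. In the
other case it happens only finitely often, because the weights obtained are
distinct: any form in $C$ is strictly decreasing along them.
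\end{proof}

\begin{corollary}\label{sectors}
(i) The category $\cd_C:=\cd_f$ is the same for all $f$ in a chamber $C$. If
$X\in\cd_C$, then $f$ tends to $+\infty$ on $\supp X$, uniformly for $f$ in a
compact subset of $C$.

(ii) If $p$ is positive and $f+\eps p\in C$ for all small $\eps>0$, then
$\cd_f=\cd_C$. The category $\cd_f$ depends only on the sector of $f$, and
$\cd_f\sse\cd_g$ for $g$ in the closure of that sector.
\end{corollary}

\begin{proof}
The lemma gives (i), and shows that $\cd_C\sse\cd_g$ for $g\in\overline C$. A
positive form is bounded below on the support of any perfect complex; so
$\cd_f\sse\cd_{f+\eps p}=\cd_C\sse\cd_f$. If we fix a generic positive $p$,
then $C$ depends only on the sector of $f$, and this sector lies in
$\overline C$.
\end{proof}

The weights in a given set $\Omega\sse\Lambda$ can be removed from a left
bounded complex $X$, one degree at a time. Put $X^{(n)}:=X$ for $n\ll0$, and let
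$X^{(n)}$ be the cone of the multiplication map
\begin{equation}\label{eq:kill}
A\ot J_n\longrightarrow X^{(n-1)},\quad\mbox{ where }\quad
J_n:=\bigoplus_{v\in\Omega,\ \deg v=n}X^{(n-1)}_v .
\end{equation}
Set $L_\Omega X:=\bigcup_nX^{(n)}$. Then $L_\Omega$ is an exact functor, and
there is a triangle $K\to X\to L_\Omega X$ with $\gen K\sse\Omega$ and
$\Omega\cap\supp L_\Omega X=\emptyset$. We call $K$ the {\em fibre}. These two
properties determine the triangle, and any morphism from $X$ to a complex whose
support misses $\Omega$ factors through $L_\Omega X$.

\begin{definition}
The {\em Verma complex} of a form $f$ is $\Delta_f:=L_{\{f<0\}}A$.
\end{definition}

Among left bounded complexes whose cohomology in degrees $\leq0$ is $k$, the
Verma complex is characterized by the conditions
\begin{equation}\label{eq:char}
f\geq0\mbox{ on }\supp\Delta_f,\qquad
f<0\mbox{ on }\gen\Delta_f\setminus\{0\}.
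\end{equation}
For a polynomial ring it is the Koszul complex on the variables at which $f$ is
negative. We prove that it is perfect in general by moving $f$, and the next
lemma allows us to cross a wall.

\begin{lemma}\label{wall}
Suppose that $\Delta:=\Delta_f$ is perfect, and let $\Delta'$ be the fibre of
$k\to L_{\{f\leq0\}}k$. Then
\begin{itemize}
\item[(i)] $\Delta'$ is perfect;
\item[(ii)] if $f$ is generic, then $f>0$ on $\supp\Delta\setminus\{0\}$, and
$\Delta_g\cong\Delta$ for all $g$ close to $f$;
\item[(iii)] if $f$ is rational, then $\Delta_{f-\eps\deg}\cong\Delta'$ for
small $\eps>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $L:=L_{\{f\leq0\}}$. Note that the cohomology of $\Delta'$ in degrees
$\leq0$ is $k$, that $f\leq0$ on $\gen\Delta'$, and that $f>0$ on
$\supp\Delta'\setminus\{0\}$.

(i) Let ${\cal S}:=\{\Delta\tr u\mid f(u)\geq0\}$, and let $X$ be the cone of
the $\cal S$-approximation of $k$. Then $f\geq0$ on $\supp X$. Choose
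$\delta>0$ with $f\leq-\delta$ on the finite set $\gen\Delta\setminus\{0\}$. If
$X\neq0$, take $u\in\supp X$ with $f(u)<\inf f(\supp X)+\delta$. Then
$u+\psi\notin\supp X$ for $\psi\in\gen\Delta\setminus\{0\}$; so the weight zero
part of $\RHom_A(\Delta\tr u,X)$ is $X_u\neq0$, a contradiction. Hence $X=0$,
and $k$ lies in the thick subcategory generated by $\cal S$. Now
$L(\Delta\tr u)$ is zero if $f(u)=0$, and is $\Delta\tr u$ if $f(u)>0$. Thus
$Lk$ is perfect, and so is $\Delta'$.

(ii) The functor $L_{\{f<0\}}$ fixes $\Delta'$. It kills $A\tr v$ if $f(v)<0$,
and takes it to $\Delta\tr v$ if $f(v)=0$. Applying it to the minimal
resolution, we get a finite filtration of $\Delta'$ whose $n$th layer is a sum
of shifts of complexes $\Delta\tr v$ with $f(v)=0$ and $\deg v=n$. Let $n\geq0$
be the index of the last non-zero layer. By Corollary~\ref{sectors}(i), only
finitely many points of $\supp\Delta$ satisfy $f=0$; let $b\geq 0$ be their
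largest degree. Only the last layer has cohomology in weights with $f=0$ and
degree $n+b$, so such a weight occurs in $\supp\Delta'$. Therefore $b=0$, which
is the first assertion. The second follows from \eqref{eq:char} and
Corollary~\ref{sectors}(i).

(iii) We may assume that $f$ takes integer values. Let $X^{[m]}$ denote the
{\em level} $m$ part of $X$, that is, the sum of the $X_v$ with $f(v)=m$. By
Lemma~\ref{hilbert} for the multiplicative group, $A^{[0]}$ is noetherian and
each $A^{[m]}$ is a finitely generated right $A^{[0]}$-module. Call a left
bounded complex {\em thin} if its cohomology is bounded above, and each
cohomology module is finitely generated and has finite dimensional levels. A
cone of thin complexes is thin. If $X$ is thin, then so is
$A\lot_{A^{[0]}}X^{[m]}$. Indeed, resolving $X^{[m]}$ by finitely generated
free modules shows that the cohomology modules are finitely generated, and
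resolving the right modules $A^{[j]}$ shows that their levels are finite
dimensional.

We construct thin complexes $k=X_0\to X_1\to\cdots$ such that $LX_n\cong Lk$,
and such that $H^i(X_n)$ vanishes in levels $\leq0$ for $i>-n$. Given $X_n$,
the submodule of $H^{-n}(X_n)$ generated by the levels $m\leq0$ is generated by
finitely many of them. Let $X_{n+1}$ be the cone of
$\bigoplus_mA\lot_{A^{[0]}}X_n^{[m]}\to X_n$, the sum being over these levels.
The source is killed by $L$ and has no cohomology above $-n$, and the map is
onto $H^{-n}(X_n)$ in levels $\leq0$. So $X_{n+1}$ has the required properties.

When $LX_n$ is formed, induction shows that the complexes $J$ in
\eqref{eq:kill} have no cohomology above $-n$. Hence $H^i(Lk)\cong H^i(X_n)$
for $i>-n$, and $Lk$ is thin. As $\Delta'$ is thin and perfect, $f$ takes each
value only finitely often on its support. Apply Lemma~\ref{cone} to a chamber
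whose closure contains $f$ and $f-\eps_0\deg$, for some $\eps_0>0$. We find
that $f-\eps_0\deg$ is bounded below on $\supp\Delta'$. Since $f\geq1$ on
$\supp\Delta'\setminus\{0\}$, taking a convex combination gives
$f-\eps\deg\geq0$ on $\supp\Delta'$ for small $\eps>0$. Also $f-\eps\deg<0$ on
$\gen\Delta'\setminus\{0\}$, and \eqref{eq:char} applies.
\end{proof}

\begin{theorem}\label{perfect}
Every Verma complex is perfect. The complex $\Delta_C:=\Delta_f$ is the same
for all $f$ in a chamber $C$, and these forms are positive on
$\supp\Delta_C\setminus\{0\}$. If $f$ is arbitrary and $C$ is as in
Corollary~\ref{sectors}(ii), then $\Delta_f\cong\Delta_C$.
\end{theorem}

\begin{proof}
First let $f$ be rational and generic, and put $f_t:=f+t\deg$. Then $f_t$ is
generic except for finitely many $t$, all rational. For large $t$ we have
$\Delta_{f_t}=A$. Suppose that $\Delta:=\Delta_{f_s}$ is perfect for some
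$s>0$. Let $t$ be the least number in $[0,s]$ with $f_t\geq0$ on $\supp\Delta$.
Then $\Delta_{f_t}\cong\Delta$, by \eqref{eq:char}. If $t>0$, then $f_t$ is not
generic, by Lemma~\ref{wall}(ii). So $t$ is one of the exceptional values, and
$\Delta_{f_{s'}}$ is perfect for some $0<s'<t$, by Lemma~\ref{wall}(i) and
(iii). After finitely many repetitions we reach $t=0$. Thus $\Delta_f$ is
perfect.

Next, let $f,g\in C$ be rational, and let $I$ be the set of $h\in[f,g]$ with
$\Delta_h\cong\Delta_f$. It is defined by the inequalities $h>0$ on
$\supp\Delta_f\setminus\{0\}$ and $h<0$ on $\gen\Delta_f\setminus\{0\}$. All
but finitely many of them hold on the whole segment, by
Corollary~\ref{sectors}(i). If $g\notin I$, then $I=[f,h)$ with $h$ rational,
contrary to Lemma~\ref{wall}(ii) for $h$. So the rational forms in $C$ share a
Verma complex $\Delta_C$. The inequalities extend in weak form to
$\overline C$ by continuity, and they are strict on $C$ because $C$ is open.

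Finally, suppose that $f+\eps p\in C$ for small $\eps>0$, with $p$ positive.
Then $f\geq0$ on $\supp\Delta_C$. The elements of $\gen\Delta_C$ are sums of
weights of $A$, so $f<f+\eps p<0$ on $\gen\Delta_C\setminus\{0\}$. Hence
$\Delta_f\cong\Delta_C$.
\end{proof}

\section{Local cohomology along a form}\label{forms}

We now study the $\cd_f$-approximation of $A$. For a polynomial ring it is
local cohomology with supports in a coordinate subspace. Given a chamber $C$,
write $\Delta:=\Delta_C$, and let $\nabla$ be the Verma complex of {\em right}
modules belonging to the opposite chamber $-C$. Thus, away from $0$, a form
$h\in C$ is negative on $\supp\nabla$ and positive on $\gen\nabla$. By
\eqref{eq:supp} we have $\nabla\lot_A\Delta\cong k$.

\begin{lemma}\label{flag}
(i) If $X$ is left bounded and $\nabla\lot_AX$ has finite dimensional total
cohomology, then $X$ is a finite iterated extension of the complexes
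$\Delta\tr u\ot(\nabla\lot_AX)_u$, for $u\in\Lambda$.

(ii) If $M$ is perfect and $h\in C$, then $L_{\{h<m\}}M$ is a finite iterated
extension of the complexes $\Delta\tr u\ot(\nabla\lot_AM)_u$, for $h(u)\geq m$.
In particular, the translates of $\Delta$ generate $\cd_C$ as a triangulated
category.
\end{lemma}

\begin{proof}
(i) Fix $h\in C$. The complex $(\nabla\lot_AX)_v$ is an iterated extension of
$X_v$ and shifts of the $X_{v-\psi}$, with $\psi\in\gen\nabla\setminus\{0\}$;
here $h(\psi)>0$ and $\deg\psi>0$. If $v$ has least degree among the points of
$\supp X$ with $h<c$, it follows that $v\in\supp(\nabla\lot_AX)$. So any lower
bound for $h$ on $\supp(\nabla\lot_AX)$ is a lower bound on $\supp X$. In
particular, $X=0$ if $\nabla\lot_AX=0$.

Otherwise, let $u$ minimize $h$ on $\supp(\nabla\lot_AX)$. Then $h\geq h(u)$ on
$\supp X$, and $X_u\cong(\nabla\lot_AX)_u$. The multiplication map
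$A\tr u\ot X_u\to X$ factors through $\Delta\tr u\ot X_u$. Passing to the cone
of the resulting morphism removes the weight $u$ from $\nabla\lot_AX$ and
leaves the other weights unchanged. Now use induction.

(ii) Put $X:=L_{\{h<m\}}M$. Apply \eqref{eq:supp} to $X$ and to the fibre of
$M\to X$. It shows that $\nabla\lot_AX$ vanishes where $h<m$, and agrees with
$\nabla\lot_AM$ where $h\geq m$. It is finite dimensional, since $h$ tends to
$-\infty$ on $\supp\nabla+\gen M$. So (i) applies. If $M\in\cd_C$, then
$X\cong M$ for $m\ll0$.
\end{proof}

The next lemma takes the place of the convexity of the set of one parameter
subgroups which destabilize a given point.

\begin{lemma}\label{convex}
If $M\in\cd_f$ and $Y\in\cd_g$, then every morphism $M\to Y$ factors through an
object of $\cd_{f+g}$.
\end{lemma}

\begin{proof}
Adding to $f$ a small multiple of a generic positive form does not change
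$\cd_f$ or $\cd_{f+g}$. So we may assume that $h:=f+g$ lies in a chamber $C$.
Consider the triangle $K\to M\to L_{\{h<m\}}M$, whose last term lies in
$\cd_h$. By Lemma~\ref{flag}(ii) and \eqref{eq:supp},
\[
\gen K\sse\gen M\cup(\supp M+\gen\nabla+\gen\Delta).
\]
Hence $f\geq-c$ on $\gen K$, with $c$ independent of $m$. As $h<m$ on $\gen K$,
we get $g<m+c$ there. For $m\ll0$ the sets $\gen K$ and $\supp Y$ are therefore
disjoint, and $\Hom(K,Y)=0$.
\end{proof}

The Gorenstein condition on $A$ enters at this point.

\begin{lemma}\label{dual}
Let $h\in C$. Then $h\geq-\min h(\ce)$ on the support of
$\Delta^\vee:=\RHom_A(\Delta,A)$.
\end{lemma}

\begin{proof}
We claim that $\RHom_A(M,Y)$ is finite dimensional for $M\in\cd_C$ and
$Y\in\cd_{-C}$. We may assume that $M$ is a module. This complex is left
bounded, and finite dimensional in each degree. Fix a weight $w$. On
$\gen M_{\geq n}\sse\supp M_{\geq n}+\ce$ the form $h$ tends to $+\infty$ with
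$n$, while it is bounded above on $\supp Y$. So $\RHom_A(M_{\geq n},Y)_w=0$ for
large $n$. Filtering $M/M_{\geq n}$ by translates of $k$, we obtain
\[
\supp\RHom_A(M,Y)\sse\supp\RHom_A(k,Y)-\supp M .
\]
Now $\RHom_A(k,Y)$ is finite dimensional, because $A$ is Gorenstein and $Y$ is
perfect. So the degrees on the right are bounded above, which proves the claim.

In particular, $\Delta^\vee\lot_A\Delta_{-C}$ is finite dimensional. By the
right handed version of Lemma~\ref{flag}(i), $h$ is bounded below on
$\supp\Delta^\vee$. Since $h\geq0$ on $\gen\Delta^\vee=-\gen\Delta$, the stated
bound follows from Lemma~\ref{cone}.
\end{proof}

Denote the $\cd_f$-approximation of a complex $X$ by $\Gamma_fX\to X$.

\begin{proposition}\label{gamma}
\begin{itemize}
\item[(i)] The complex $\Gamma_fA$ has bounded cohomology.
\item[(ii)] If $g$ lies in the closure of the sector of $f$, then
$g\geq-\min g(\ce)\geq0$ on $\supp\Gamma_fA$.
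\item[(iii)] Let $h$ be a combination of $f$ and $g$ with positive
coefficients, such that $\cd_h\sse\cd_g$. Then
$\RHom_A(M,\Gamma_hA)\to\RHom_A(M,\Gamma_gA)$ is an isomorphism for all
$M\in\cd_f$.
\end{itemize}
\end{proposition}

\begin{proof}
(i), (ii) Choose $C$ as in Corollary~\ref{sectors}(ii), and let $h\in C$. A
non-zero element of $H^i(\Gamma_fA)_v$ is a morphism
$A\tr v\to\Gamma_fA[i]$. It factors through an object of $\cd_C$, and hence
through $X:=L_{\{h<m\}}A\tr v$ for some $m$. As $X\in\cd_C$, we get
$\Hom(X,A[i])\neq0$. By Lemma~\ref{flag}(ii), $X$ is an iterated extension of
complexes $\Delta\tr{v+u}\ot\nabla_u$. Consequently, there are $u$ and $j$ with
\[
H^j(\nabla)_u\neq0\quad\mbox{ and }\quad H^{i+j}(\Delta^\vee)_{v+u}\neq0 .
\]
This bounds $i$, since $\nabla$ and $\Delta^\vee$ are perfect. It also gives
$h(v)\geq h(v+u)\geq-\min h(\ce)$, by Lemma~\ref{dual}. Let $h$ tend to $g$.

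(iii) The cone of $\Gamma_hA\to\Gamma_gA$ is built from $\cd_g$, and receives
no non-zero morphism from $\cd_h$. A morphism to it from an object of $\cd_f$
factors through $\cd_g$, hence through $\cd_h$ by Lemma~\ref{convex}; so it is
zero.
\end{proof}

The category $\cd_{-\deg}$ consists of the complexes with finite dimensional
total cohomology, and is contained in every $\cd_f$. By Lemma~\ref{recognise},
\begin{equation}\label{eq:origin}
\Gamma_{-\deg}A\cong H^d_{A_+}(A)[-d].
\end{equation}

\section{A Hilbert--Mumford criterion}\label{hm}

Let a {\em connected} linearly reductive group $G$ act on $A$. By Nagata's
theorem, \cite{na}, either $G$ is a torus, or $k$ has characteristic zero and
$G$ is reductive. For a torus, the Lie algebra actions, induction functors and
de Rham complexes used below are to be ignored, and the arguments are valid in
any characteristic.

Fix a maximal torus $T$, with Weyl group $W$, and a system of $N$ positive
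roots, with sum $2\rho$. Let $\fg$ and $\ft$ be the Lie algebras of $G$ and
$T$, and let $B$ be the Borel subgroup belonging to the negative roots. We take
$\Lambda:=X(T)\oplus{\mathbb Z}$, the second coordinate being $\deg$. Let $\fa$
be the affine space of forms $\lambda-\deg$, where
$\lambda\in\Hom(X(T),{\mathbb R})$, and call such a form {\em dominant} if
$\lambda$ is dominant. The group $W$ acts on $\fa$, fixing $-\deg$.

For $f\in\fa$, let $P_f$ be the parabolic subgroup whose roots are those with
$f\leq0$. It contains $B$ when $f$ is dominant. In any graded $P_f$-module, the
weight spaces with $f<m$ span a submodule. So the construction
\eqref{eq:kill} of $L_{\{f<m\}}$ preserves $P_f$-equivariant complexes, and
$\Delta_f$ is $P_f$-equivariant. For $n>0$, the degree $n$ part of
$k\lot_A\Delta_f$ is $J_n[1]$. By Theorem~\ref{perfect}, we may therefore stop
the construction of $\Delta_f$ at a fixed large $n$, independent of $f$, and we
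do so from now on. Then $\Delta_f$ is a bounded complex of equivariant modules
which are finitely generated and free over $A$, and a representative $\dot w$
of $w\in W$ carries $\Delta_f$ to $\Delta_{wf}$. The translates of $\Delta_f$
generate $\cd_f$.

Let $\Ind$ be derived induction from $B$ to $G$, computed by a functorial
resolution. We use the tensor identity, Serre duality on $G/B$ and Bott's
theorem, \cite[I.4.8, II.4.2, II.5.5]{ja}. The last says that $\Ind k_v$, for
$v\in\Lambda$, is a shift of the simple module $V(v')$ with highest weight $v'$
if some dominant $v'$ satisfies $v'+\rho\in W(v+\rho)$, and is zero otherwise.

Call a finitely generated $G$-equivariant $A$-module {\em null} if its isotypic
components are finite dimensional. We shall reduce null modules to induced
Verma complexes. A descent of this kind, with Koszul complexes and a zonotope,
is used for polynomial rings by \v Spenko and Van den Bergh,
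\cite[Section 11]{svdb}.

Choose a finite $W$-stable set $\Psi\sse\Lambda$ which spans
$\Lambda\ot{\mathbb R}$ and contains every $\gen\Delta_f$. For a constant
$c\geq1$, define
\[
\phi(v):=\sup_{f\in\fa}\Bigl(f(v+\rho)-c\sum_{\psi\in\Psi}|f(\psi)|\Bigr),
\qquad v\in\Lambda .
\]
Then $\phi(v)$ depends only on the orbit $W(v+\rho)$, and
$\phi(\mu,n)=\phi(\mu,0)-n$. The set of $\mu\in X(T)$ with
$\phi(\mu,0)<\infty$ is finite, and it contains any prescribed finite set if
$c$ is large. If $\phi(v)<\infty$, the supremum of this piecewise linear
function is attained, and a form at which it is attained is called
{\em optimal} for $v$.

\begin{lemma}\label{optimal}
Let $v$ be dominant, and let $f$ be optimal for $v$. Then $f$ is dominant, and
$\phi(v+\psi)\leq\phi(v)$ for all $\psi\in\gen\Delta_f$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the function on $\fa$ whose supremum is $\phi(v)$. If $f$ were
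negative on a positive root, the corresponding reflection would increase
$\Phi$. Now let $\psi\in\gen\Delta_f\setminus\{0\}$, so that $f(\psi)<0$. The
function $g\mapsto\Phi(g)+c|g(\psi)|+cg(\psi)$ is concave, and it agrees with
$\Phi$ near $f$; so its maximum is $\phi(v)$. It is everywhere at least
$\Phi(g)+g(\psi)$, whose supremum is $\phi(v+\psi)$.
\end{proof}

\begin{proposition}\label{criterion}
Let $Q$ be a $G$-equivariant complex with bounded cohomology, such that
$\RHom_A(\Delta_f,Q)=0$ for every dominant $f\in\fa$. Then $\RHom_A(M,Q)=0$ for
every null module $M$.
\end{proposition}

\begin{proof}
Let $\cal J$ be the thick subcategory of $G$-equivariant complexes $X$ with
$\RHom_A(X,Q)=0$. If $Y$ is a finite iterated extension of shifts of
$B$-equivariant modules $A\ot k_v$, then the trace map on $G/B$ gives an
isomorphism
\[
\Ind\bigl(\RHom_A(Y,Q)\ot k_{-2\rho}\bigr)[N]\cong\RHom_A(\Ind Y,Q);
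\]
indeed, for $Y=A\ot k_v$ this is Serre duality and the tensor identity. So
$\Ind Y\in{\cal J}$ if, in addition, $Y\in\cd_f$ for a dominant $f\in\fa$.

For a perfect equivariant complex $X$, let $\hw X$ be the set of highest
weights of the cohomology of $k\lot_AX$. Then $X$ is a finite iterated
extension of shifts of the modules $A\ot V(v)$, with $v\in\hw X$. Suppose that
$X\neq0$ and that $\phi$ is finite on $\hw X$. Among the points of $\hw X$ at
which $\phi$ is largest, choose $u$ of least degree. Let $f$ be optimal for
$u$, and put $m:=f(u)$. For $v\in\hw X$ we have
$f(v)-f(u)\leq\phi(v)-\phi(u)\leq0$. If $f(v)=m$, then $\phi(v)=\phi(u)$ and
$f$ is optimal for $v$ too. Let $X'$ be the fibre of the natural morphism
\[
X\longrightarrow\Ind L_{\{f<m\}}X .
\]

The operation $X\mapsto X'$ is exact, so we examine it on $A\ot V(v)$. If
$f(v)<m$, then $L_{\{f<m\}}$ kills this module, which is therefore unchanged.
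If $f(v)=m$, then $L_{\{f<m\}}$ takes it to $\Delta_f\ot\overline V$, where
$\overline V$ is the quotient of $V(v)$ by its weight spaces with $f<m$. This
is the $P_f$-module induced from $k_v$, and $\Ind\overline V=V(v)$. Thus
\[
(A\ot V(v))'[1]\cong\Ind\bigl((\Delta_f/A)\ot\overline V\bigr)
\cong\Ind\bigl((\Delta_f/A)\ot k_v\bigr),
\]
as one sees by inducing first to $P_f$. The right hand side is an iterated
extension of shifts of the complexes $A\ot\Ind k_{v+\psi}$, with
$\psi\in\gen\Delta_f\setminus\{0\}$.

It follows that $X'$ is perfect, and that the cone of $X'\to X$ lies in
$\cal J$. By Bott's theorem and Lemma~\ref{optimal}, an element of $\hw X'$
either belongs to $\hw X\setminus\{u\}$, or has $\phi\leq\phi(u)$ and degree
greater than $\deg u$.

Choose $c$ so that $\phi$ is finite on $\hw M$, and repeat this operation,
starting with $X=M$. At each step either $\phi(u)$ drops, or it is unchanged
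and $\deg u$ does not drop; so a weight chosen as $u$ never reappears. All
weights $(\mu,n)$ that occur have $\mu$ in a fixed finite set and $n$ bounded
below, so only finitely many of them have $\phi$ above a given bound. We
therefore reach a morphism $K\to M$, with cone in $\cal J$, such that all
elements of $\hw K$ have degree as large as we please. Since $M$ is null, there
is then no non-zero equivariant morphism $K\to M$. Thus $M$ is a direct summand
of the cone.
\end{proof}

\section{The local cohomology of the invariant ring}\label{formula}

We keep the notation of the previous section. Our task is to glue the complexes
$\Gamma_fA$, for $f\in\fa$, and to average the result over $G$.

Choose a $W$-stable polytope $\Pi\sse\fa$ whose interior contains $-\deg$ and
every bounded intersection of a sector with $\fa$, and meets every non-empty
intersection of a chamber with an open Weyl chamber of $\fa$. The hyperplanes
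which define the sectors, the root hyperplanes, and the hyperplanes which bound
$\Pi$ divide $\Pi$ into relatively open {\em cells}. The open cells are called
{\em rooms}. We write $\tau\leq\sigma$ if $\tau\sse\overline\sigma$. The
category $\cd_\sigma:=\cd_f$, the group $P_\sigma:=P_f$ and the stabilizer
$W_\sigma$ of $f$ do not depend on the choice of $f\in\sigma$. If
$\tau\leq\sigma$, then $\cd_\sigma\sse\cd_\tau$ and $P_\sigma\sse P_\tau$.

We need a model for $\Gamma_f$ which is functorial on the level of complexes. A
{\em $(\fg,P)$-complex} is a complex of graded $A$-modules with compatible
actions of $\fg$ and of a subgroup $P$, the two actions agreeing on the Lie
algebra $\mathfrak p$ of $P$. Take $P=P_f$. The functor $\Hom_A(\Delta_f,-)$,
from $(\fg,P)$-complexes to complexes of graded $P$-modules, has a left
adjoint, and the associated comonad is
\[
{\sf C}X:=U(\fg)\ot_{U({\mathfrak p})}
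\bigl(\Delta_f\ot\Hom_A(\Delta_f,X)\bigr).
\]
Here $A$ acts through the smash product $A\#U(\fg)$. By the
Poincar\'e--Birkhoff--Witt filtration, ${\sf C}X$ is built from translates of
$\Delta_f$. The augmented bar complex
$\cdots\to{\sf C}^2X\to{\sf C}X\to X$ becomes contractible on applying
$\Hom_A(\Delta_f,-)$. So its total complex, with $X$ omitted, is a
$\cd_f$-approximation of $X$. From now on $\Gamma_fX$ denotes this
$(\fg,P_f)$-complex, and $\Gamma_\sigma:=\Gamma_f$ for the barycentre $f$ of a
cell $\sigma$.

A {\em flag} is a chain of cells $s=(\sigma_0<\dots<\sigma_n)$, that is, a
simplex of the barycentric subdivision of $\Pi$. Put $|s|:=n$, and call
$\sigma_n$ the {\em top cell} of $s$. For a $G$-equivariant complex $X$, set
\[
\Gamma_sX:=\Gamma_{\sigma_n}\cdots\Gamma_{\sigma_0}X .
\]
This is a $(\fg,P_{\sigma_n})$-complex, and a $\cd_{\sigma_n}$-approximation of
$X$. The natural maps $\Gamma_{\sigma_i}\to\mathrm{id}$ give maps associated
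with the faces of $s$, and their alternating sum makes
\[
\Theta(X):=\bigoplus_s\Gamma_sX\,[|s|]
\]
into a complex. The construction involves no choices, so this is a
$(\fg,N_G(T))$-complex, in which $N_G(T)$ permutes the flags. It maps to
$X\ot\mathrm{Ch}(\Pi)$, where $\mathrm{Ch}$ denotes simplicial chains. For
$X=A$, the cone of this map is $\overline\Theta:=\bigoplus_sQ_s[|s|]$, where
$Q_s$ is the cone of $\Gamma_sA\to A$.

Fix a dominant $f\in\fa$. Apply Corollary~\ref{sectors}(ii) with a generic
positive form $p$ which is positive on the positive roots. It shows that there
is a dominant room $\kappa_0$ with $\cd_f=\cd_{\kappa_0}$. For a cell $\tau$,
let $\tau^+\geq\tau$ be the room which one enters on moving from $\tau$ towards
a point of $\kappa_0$. The hyperplanes which separate $\tau^+$ from $\kappa_0$
are those which strictly separate $\tau$ from $\kappa_0$, and this set can only
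shrink when $\tau$ is replaced by a face. So $\overline\Theta$ has a filtration
with one layer $\overline\Theta_\kappa$ for each room $\kappa$, formed by the
flags whose top cell $\tau$ has $\tau^+=\kappa$.

\begin{lemma}\label{rooms}
We have $\RHom_A(\Delta_f,\overline\Theta_\kappa)=0$ for every room $\kappa$.
\end{lemma}

\begin{proof}
If $\kappa=\kappa_0$, then $\Delta_f\in\cd_\tau$ for each top cell $\tau$
concerned, and $\RHom_A(\Delta_f,Q_s)=0$ for each flag.

Let $\kappa\neq\kappa_0$, and let $\partial'$ be the union of the closed facets
of $\overline\kappa$ whose hyperplanes separate $\kappa$ from $\kappa_0$. The
flags concerned are the simplices of $\overline\kappa$ which are not in
$\partial'$. Now $\partial'$ is the part of the boundary of a polytope which is
visible from an exterior point; so it is contractible, and
$\mathrm{Ch}(\overline\kappa,\partial')$ is acyclic. Consider the maps
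\[
\Gamma_sA\longleftarrow\Gamma_\kappa\Gamma_sA\longrightarrow\Gamma_\kappa A,
\]
which commute with the face maps. The second is a quasi-isomorphism. The first
becomes one on applying $\Hom_A(\Delta_f,-)$, by Proposition~\ref{gamma}(iii),
because $\kappa$ meets a segment joining $\tau$ to $\kappa_0$. Thus the
coefficient system $\Hom_A(\Delta_f,\Gamma_sA)$ is quasi-isomorphic to a
constant one, and its relative chain complex is acyclic. The same holds for the
constant system $\Hom_A(\Delta_f,A)$, and hence for the cone.
\end{proof}

We average by means of the derived Zuckerman functor, in the following form. If
$X$ is a $(\fg,T)$-complex, let $\cal X$ be the complex of sheaves on $G/T$
whose local sections are the regular maps $\varphi$ from open subsets of $G$ to
$X$ with $\varphi(gt)=t^{-1}\varphi(g)$. The sum of the action of $\fg$ on $X$
and its action by right translation is a flat connection on $\cal X$. It
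commutes with the action of $A$ given by
\begin{equation}\label{eq:twist}
(a\varphi)(g):=(g^{-1}a)\,\varphi(g).
\end{equation}
Let $Z(X)$ be the de Rham complex of $\cal X$ on the affine variety $G/T$. It
is a $G$-equivariant complex of $A$-modules, under left translation, and $Z$ is
exact. For a finite dimensional $G$-module $V$ we have
\begin{equation}\label{eq:cochains}
(V\ot Z(X))^G=\Hom_T\bigl({\textstyle\bigwedge}(\fg/\ft),V\ot X\bigr).
\end{equation}
If $X$ is a $(\fg,N_G(T))$-complex, then $W$ acts on $Z(X)$ by
$(w\varphi)(g)=\dot w\varphi(g\dot w)$, commuting with $A$ and $G$. If $X$ is
$G$-equivariant, then replacing $\varphi(g)$ by $g\varphi(g)$ identifies $Z(X)$
with $X\ot\Omega^*(G/T)$. Recall that $H^*(G/T)$ is the coinvariant algebra of
$W$. The trivial representation occurs in it once, as $H^0$, and the sign
representation occurs once, as $H^{2N}$.

Taking sign isotypic components, put
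\[
F:=Z(\Theta(A))^{\sgn}[2N],\qquad Q:=Z(\overline\Theta)^{\sgn}[2N].
\]
As $\Pi$ is contractible, we obtain a triangle $F\to A\to Q$ of $G$-equivariant
complexes. They have bounded cohomology, by Proposition~\ref{gamma}(i).

\begin{proposition}\label{local}
We have $\RHom_A(\Delta_f,Q)=0$ for every dominant $f\in\fa$.
\end{proposition}

\begin{proof}
For a torus this follows at once from Lemma~\ref{rooms}. In general we reduce
to that lemma by the Bruhat decomposition.

Replace the de Rham complex by its Cousin resolution, cf.\ \cite[II.2]{ha}.
This is a finite flasque resolution, whose terms are direct sums indexed by the
points of the scheme $G/T$. For a locally closed, right $T$-stable subset
$Y\sse G$, the summands indexed by the points of $Y/T$ form a complex of
$A$-modules $Z_Y(X)$, which computes de Rham cohomology with supports in $Y/T$.

For a flag $s$ with top cell $\sigma$, let $Y_j(s)$ be the union of the double
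cosets $BgP_\sigma$ with $\dim BgP_\sigma/P_\sigma\leq j$. This set is closed,
it can only grow when $s$ is replaced by a face, and
$Y_j(ws)=Y_j(s)\dot w^{-1}$. So the complexes $\bigoplus_sZ_{Y_j(s)}(Q_s)[|s|]$
form a finite $W$-stable filtration of $Z_G(\overline\Theta)$. Each $W$-orbit
of flags contains just one dominant flag, whose stabilizer is $W_\sigma$. Let
$S_w$ be the set of dominant flags for which $w$ is the shortest element of
$wW_\sigma$. Then the sign component of the $j$th layer, regarded as a
quotient, is
\begin{equation}\label{eq:layer}
\bigoplus_{\ell(w)=j}\ \bigoplus_{s\in S_w}Z_{BwP_\sigma}(Q_s)^{\sgn}[|s|],
\end{equation}
where $\sgn$ now refers to $W_\sigma$.

The dominant flags outside $S_w$ are closed under taking faces. So the flags in
$S_w$ form a subquotient $X_w$ of $\overline\Theta$, which is a
$(\fg,B)$-complex. For $s\in S_w$ the set $BwB$ is closed in $BwP_\sigma$, and
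this gives a map from $\bigoplus_{\ell(w)=j}Z_{BwB}(X_w)$ to
\eqref{eq:layer}. It is a map of complexes, since $BwB\sse Y_{j-1}(s')$ for any
face $s'$ of $s$ which is not in $S_w$.

We check, one flag at a time, that it is a quasi-isomorphism. Write
$P=P_\sigma$, and let $O$ be the left translate by $\dot w$ of the unipotent
radical of the parabolic subgroup opposite to $P$. Then $O\times P/T$ is open
in $G/T$. There is a closed subset $O'\sse O$ with $BwP/T=O'\times P/T$ and
$BwB/T=O'\times B/T$. Since $Q_s$ is a $(\fg,P)$-complex, replacing
$\varphi(op)$ by $p\varphi(op)$ identifies its connection with one pulled back
from $O$, and $W_\sigma$ then acts on the factor $P/T$ only. By the K\"unneth
formula, it is enough that
\[
H^*_{B/T}(P/T)\longrightarrow H^*(P/T)^{\sgn}
\]
be an isomorphism. This is so: $P/T\to P/B$ is a bundle of affine spaces with
fibre $B/T$, and the class of a point spans the top cohomology of $P/B$, which
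is the sign component.

It remains to show that $\Hom_A(\Delta_f,Z_{BwB}(X_w))$ is acyclic. The variety
$Y:=BwB/T$ is smooth and affine. The local cohomology along $Y$ of each bundle
$\Omega^i_{G/T}$ lies in a single cohomological degree, and has an exhaustive
filtration whose layers are vector bundles on $Y$. So it suffices that the
complex of sheaves $\Hom_A(\Delta_f,{\cal X}_w|_Y)$ be acyclic. Pull it back
along the faithfully flat map $B\times B\to Y$, $(b,b')\mapsto b\dot wb'T$. The
action of $A$ is twisted by $b\dot wb'$, according to \eqref{eq:twist}. The
twist by $b$ is removed by the action of $B$ on $\Delta_f$, and the twist by
$b'$ by its action on $X_w$. Hence the pull back is isomorphic to
\[
{\cal O}(B\times B)\ot\Hom_A(\Delta_f,\dot wX_w),
\]
where $\dot wX_w$ is the subquotient of $\overline\Theta$ formed by the flags
in $wS_w$.

For a dominant cell $\sigma$, the element $w$ is shortest in $wW_\sigma$
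precisely when no root hyperplane containing $w\sigma$ separates the dominant
Weyl chamber from its image under $w$. So $wS_w$ consists of the flags whose
top cell $\tau$ has $\tau^+$ in that image. Thus $\dot wX_w$ is filtered by
complexes $\overline\Theta_\kappa$, and Lemma~\ref{rooms} completes the proof.
\end{proof}

From here on $G$ need not be connected. The symbols $T$, $W$, $\rho$ and $F$
refer to its identity component $G^\circ$.

\begin{theorem}\label{computes}
Let $G$ be a linearly reductive group acting on $A$, and set $R:=A^G$. For
every finite dimensional $G^\circ$-module $V$,
\[
\RG_{R_+}\bigl((V\ot A)^{G^\circ}\bigr)\cong(V\ot F)^{G^\circ}.
\]
The cohomology of this complex vanishes in large degrees, and it is confined to
a bounded range of cohomological degrees which does not depend on $V$.
\end{theorem}

\begin{proof}
If $f=\lambda-\deg$ and $(\mu,n)\in\supp\Gamma_fA$, then $n\leq\lambda(\mu)$,
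by Proposition~\ref{gamma}(ii). Only finitely many $\mu$ contribute to
\eqref{eq:cochains}. So the cohomology of $(V\ot F)^{G^\circ}$ vanishes in
large degrees, and in particular it is torsion. The cohomological range is
contained in that of $F$.

Each $G^\circ$-isotypic component of $A$ lies in a finite sum of $G$-isotypic
components. Hence it is a finitely generated right module over the noetherian
ring $R$, by Lemma~\ref{hilbert}. It follows that the finitely generated
$A$-modules $\Tor^R_i(A,k)$ are null for $G^\circ$. By
Propositions~\ref{criterion} and \ref{local}, they are annihilated by
$\RHom_A(-,Q)$. Since $A\lot_Rk$ is bounded above and $Q$ has bounded
cohomology, we get
\[
\RHom_R(k,Q)\cong\RHom_A(A\lot_Rk,Q)=0 .
\]
Now apply Lemma~\ref{recognise} to the isotypic components of the triangle
$F\to A\to Q$.
\end{proof}

\section{Cohen--Macaulay invariant subalgebras}\label{cm}

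Let $\Sigma\sse X(T)\ot{\mathbb R}$ be the convex hull of the $T$-weights of
$\Tor^A(k,k)$. It is a $W$-stable polytope containing $0$. When $\Sigma$ is
large, almost all of the complex $F$ cancels.

\begin{lemma}\label{cancel}
Let $V$ be a finite dimensional $G^\circ$-module, such that $\mu+2\rho$ is an
interior point of $\Sigma$ for each highest weight $\mu$ of $V$. Then
\[
(V\ot F)^{G^\circ}\cong\bigl(V\ot H^d_{A_+}(A)\bigr)^{G^\circ}[\dim G-d].
\]
\end{lemma}

\begin{proof}
By hypothesis, all weights of $V\ot\bigwedge(\fg/\ft)^*$ are interior points of
$\Sigma$. Let $f\in\partial\Pi$. By the choice of $\Pi$, the sector of $f$
meets $\fa$ in an unbounded set, so its closure contains a non-zero
$\lambda\in\Hom(X(T),{\mathbb R})$. If $(\nu,n)\in\supp\Gamma_fA$, then
$\lambda(-\nu)\leq\min\lambda(\Sigma)$, by Proposition~\ref{gamma}(ii). So
$-\nu$ is not an interior point of $\Sigma$. By \eqref{eq:cochains}, the flags
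in $\partial\Pi$ contribute nothing to $(V\ot F)^{G^\circ}$. We may therefore
replace $\Theta$ by its quotient $\Theta^\circ$, formed by the other flags.

Let $A'$ be the cone of $\Gamma_{-\deg}A\to A$. It is $G^\circ$-equivariant, as
$P_{-\deg}=G^\circ$. We claim that $\Theta^\circ(A')$ is acyclic. Choose a
point $f_1$, in a room $\kappa_1$, so close to $-\deg$ that $-f_1$ is positive.
For a cell $\tau$ in the interior of $\Pi$, let $\tau^-$ be the room which one
enters on moving from $\tau$ directly away from $f_1$. Then
$\cd_{\tau^-}=\cd_\tau$, by Corollary~\ref{sectors}(ii). The set of hyperplanes
separating $\tau^-$ from $f_1$ can only grow when $\tau$ is replaced by a face.
So $\Theta^\circ(A')$ has a filtration with one layer for each room $\kappa$,
formed by the flags whose top cell has $\tau^-=\kappa$. For these flags both
maps
\[
\Gamma_sA'\longleftarrow\Gamma_\kappa\Gamma_sA'\longrightarrow\Gamma_\kappa A'
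\]
are quasi-isomorphisms. Thus the layer is quasi-isomorphic to
$\Gamma_\kappa A'\ot\mathrm{Ch}(\overline\kappa,\partial'')$, where
$\partial''$ is the union of the closed facets whose hyperplanes do not
separate $\kappa$ from $f_1$. If $\kappa\neq\kappa_1$, then $\partial''$ is the
far side of a polytope seen from an exterior point, and is contractible. If
$\kappa=\kappa_1$, then $\cd_\kappa=\cd_{-\deg}$, and $\Gamma_\kappa A'=0$.
This proves the claim.

Since $\cd_{-\deg}$ lies in every $\cd_\sigma$, the maps
$\Gamma_s\Gamma_{-\deg}A\to\Gamma_{-\deg}A$ are quasi-isomorphisms. So we have
quasi-isomorphisms of $(\fg,N_{G^\circ}(T))$-complexes
\[
\Theta^\circ(A)\longleftarrow\Theta^\circ(\Gamma_{-\deg}A)\longrightarrow
\Gamma_{-\deg}A\ot\mathrm{Ch}(\Pi,\partial\Pi).
\]
The homology of $(\Pi,\partial\Pi)$ is the sign representation of $W$, in
dimension $\dim T$. On applying $Z$ and taking the sign component, only
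$H^0(G^\circ/T)$ survives, and we are left with $\Gamma_{-\deg}A[\dim T]$. The
result follows from \eqref{eq:origin}, since $\dim T+2N=\dim G$.
\end{proof}

We can now collect the properties of the invariant ring.

\begin{theorem}\label{main}
Let $A$ be a noetherian Artin--Schelter regular algebra of dimension $d$, and
let $G$ be a linearly reductive group acting on $A$. Then
\begin{itemize}
\item[(i)] the noetherian algebra $A^G$ has a balanced dualizing complex;
\item[(ii)] if $G^\circ$ is a torus, and in particular whenever $k$ has
positive characteristic, $A^G$ is Cohen--Macaulay.
\end{itemize}
Suppose that $2\rho$ is an interior point of $\Sigma$. Then, for any such $G$,
\begin{itemize}
\item[(iii)] $A^G$ is Cohen--Macaulay of depth $d-\dim G$;
\item[(iv)] if $G$ is connected and acts trivially on $\Ext^d_A(k,A)$, as it
must if it is semisimple, $A^G$ is Gorenstein of dimension $d-\dim G$.
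\end{itemize}
\end{theorem}

\begin{proof}
Put $R:=A^G$. The opposite algebra of $A$ satisfies the same hypotheses, with
the same $d$ and $\Sigma$; so what we prove for left modules holds also for
right modules.

(i) A finitely generated $R$-module $M$ is equal to $(A\ot_RM)^G$. The module
$A\ot_RM$ has an equivariant minimal free resolution of length at most $d$.
Taking invariants resolves $M$ by finite sums of translates of modules
$(V\ot A)^G$, and each of these is a direct summand of
$(V\ot A)^{G^\circ}$. By Theorem~\ref{computes}, every $H^i_{R_+}(M)$ vanishes
in large degrees, and it is zero for $i$ beyond a bound independent of $M$.
Local cohomology commutes with direct limits, so the criterion recalled in
Section~\ref{prelim} applies.

(iii) Take $V=k$ in Theorem~\ref{computes} and Lemma~\ref{cancel}, and note
that $R$ is a direct summand of $A^{G^\circ}$.

(iv) Put $n:=d-\dim G$. The same two results give
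$H^n_{R_+}(R)\cong H^d_{A_+}(A)^G$. The graded dual of $H^d_{A_+}(A)$ is a free
right $A$-module on an invariant generator. Hence the balanced dualizing
complex of $R$ is isomorphic, as a complex of right modules, to a translate of
$R[n]$. The same holds on the left, and so $R$ is Gorenstein.

(ii) By Theorem~\ref{computes}, the local cohomology of $A^{G^\circ}$ over $R$
is the same as its local cohomology over itself. As $R$ is a direct summand, we
may assume that $G=T$. We use induction on $\dim T$. If $0$ is an interior
point of $\Sigma$, then (iii) applies. Otherwise there is a non-trivial one
parameter subgroup $\lambda$ which is non-negative on $\Sigma$. It is
non-negative on the weights of $\Tor_1^A(k,k)$, and hence on all weights of
$A$. So the subalgebra $S$ of $\lambda$-invariants is a retract of $A$, and
$R=S^{T/\mathrm{im}\,\lambda}$. It suffices to show that $S$ is noetherian and
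regular.

Being a factor of $A$, the algebra $S$ is noetherian and satisfies $\chi$. It
has finite global dimension, because $\Tor^S(k,k)$ is a retract of
$\Tor^A(k,k)$. Thus $E:=\Ext^*_S(k,S)$ and its right handed counterpart $E'$
are finite dimensional. Filter $\RHom_S(k,S)$ by degree, and dualize again. We
obtain a finite filtration of a complex isomorphic to $k$, whose layers have
cohomology $(E_m)^*\ot E'$, where $E_m$ is the degree $m$ part of $E$. The
largest and the smallest degree of $E^*\ot E'$ each occur in only one layer,
so neither can cancel. Hence $E$ and $E'$ each lie in a single degree, and
$E^*\ot E'\cong k$. Therefore $S$ is regular.
\end{proof}

\begin{remark}
{\rm Theorem~\ref{computes} and Lemma~\ref{cancel} show, more generally, that a
module of covariants $(V\ot A)^G$ has local cohomology only in cohomological
degree $d-\dim G$, provided that $\mu+2\rho$ is an interior point of $\Sigma$
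for all highest weights $\mu$ of $V$. For a polynomial ring, $\Sigma$ is the
zonotope spanned by the weights of the variables, and this is the criterion of
Stanley and Van den Bergh, \cite{st, vdb1}.}
\end{remark}

The hypothesis on $2\rho$ can usually be read off from the degree one part of
$A$.

\begin{proposition}\label{zonotope}
The polytope $\Sigma$ contains all the weights of the exterior algebra
$\bigwedge A_1$.
\end{proposition}

\begin{proof}
Let $\lambda$ be a one parameter subgroup of $T$, and record a weight
$(\mu,n)$ by the monomial $t^nz^{\lambda(\mu)}$. The character of $A$ is
$1/p(t,z)$, where $p\in{\mathbb Z}[t,z^{\pm1}]$ is the alternating sum of the
characters of the $\Tor^A_i(k,k)$. A noetherian connected graded algebra has
subexponential growth, \cite{sz}; so $p$ has no zero with $|t|<1$ and $|z|=1$.
As $p(0,z)=1$, Jensen's formula shows that $p$ has Mahler measure $1$. By
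\cite{bo}, such a polynomial is, up to a sign and a monomial, a product of
cyclotomic polynomials evaluated at monomials. Using $p(0,z)=1$ again, we get
\[
p=\prod_j(1-\zeta_jtz^{s_j}),
\]
with roots of unity $\zeta_j$ and rational numbers $s_j$. The character of
$A_1$ is then $t\sum_j\zeta_jz^{s_j}$. So a $\lambda$-weight which has
multiplicity $m$ in $A_1$ occurs at least $m$ times among the $s_j$. Hence the
largest $\lambda$-weight of $\bigwedge A_1$ is at most the sum of the positive
$s_j$. This sum is the degree of $p$ in $z$, which is at most
$\max\lambda(\Sigma)$.
\end{proof}

\begin{corollary}\label{simple}
Let $G$ be a connected simple algebraic group in characteristic zero. There is
a finite list of $G$-modules with the following property. If $G$ acts on a
noetherian Artin--Schelter regular algebra $A$ of dimension $d$, and
$A_1/A_1^G$ is not on the list, then $A^G$ is Artin--Schelter Gorenstein of
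dimension $d-\dim G$.
\end{corollary}

\begin{proof}
Suppose that $2\rho$ is not an interior point of $\Sigma$. Then some non-zero
$\lambda$ satisfies $\max\lambda(\Sigma)\leq\lambda(2\rho)$, and we may take it
to be dominant. By Proposition~\ref{zonotope},
$\sum\lambda(\mu)\leq\lambda(2\rho)$, where $\mu$ runs over the highest weights
of $A_1$, with multiplicities. Since $G$ is simple, there is a constant $c>0$
with $\lambda(\mu)\geq c\,\|\lambda\|\,\|\mu\|$ for all dominant $\lambda$ and
$\mu$. So $\sum\|\mu\|$ is bounded in terms of $G$, and this leaves finitely
many possibilities for $A_1/A_1^G$. In all other cases
Theorem~\ref{main}(iv) applies.
\end{proof}

For $SL(2)$, with natural module $V$, the list may be taken to be $0$, $V$,
$V\oplus V$ and $S^2V$. For any connected semisimple group,
Theorem~\ref{main}(iv) applies if $A_1$ contains two copies of $\fg$, as it does
for the simultaneous conjugation of matrices.

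\begin{remark}
{\rm Actions need not come from polynomial rings by deformation. In
characteristic zero, consider the graded Lie superalgebra with odd part $S^2V$
in degree one and central even part $S^4V$ in degree two, the bracket being
multiplication of binary forms. No non-zero odd element has square zero, so the
enveloping algebra $A$ has finite global dimension, \cite{al}; it is noetherian
and regular of dimension five. The component $A_2\cong S^2V\oplus S^4V$ has no
$SL(2)$-invariant, whereas $S^2(A_1)$ has one. Hence $A$ lies in no equivariant
flat family of the kind considered in \cite{sp}. Here
\[
p=(1-t)(1-tz^2)(1-tz^{-2})(1-t^2z^2)(1-t^2z^{-2}),
\]
so $\Sigma\supseteq[-4,4]$, while $2\rho=2$. Thus the $SL(2)$-invariants of
$A^{\ot m}$ are Gorenstein of dimension $5m-3$, for all $m\geq1$.}
\end{remark}

\begin{remark}
{\rm We do not know whether $A^G$ is always Cohen--Macaulay when $G^\circ$ is
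not a torus and $2\rho$ is not an interior point of $\Sigma$.
Theorem~\ref{computes} still describes the local cohomology, but the flags in
$\partial\Pi$ may contribute. Nor have we treated coactions of the quantized
coordinate algebras studied in \cite{dl}. Sections~\ref{verma} and \ref{forms}
use only a grading by weights, and so apply to regular comodule algebras over
them; what is missing is a quantum version of Proposition~\ref{local}.}
\end{remark}

\end{document}
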